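\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\heading}[1]{\par\medskip\noindent{\bf #1. --}}

\begin{document}

\setlength{\baselineskip}{0.53cm}

\title[]{Birational conjugacies of plane endomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\heading{1. The theorem}
We work over an algebraically closed field $\bfk$ of characteristic zero. An endomorphism of $\bbP^2$ of degree $d\geq 1$ is defined by three forms of degree $d$ with no common zero, and is a finite map with $d^2$ sheets. A birational conjugacy preserves the number of sheets, hence also $d$. Two endomorphisms are {\bf linearly conjugate} if they are conjugate under $\PGL_3(\bfk)$. In answer to a question of Gauthier and Vigny, Cantat and Xie proved the following result~\cite[Theorem~A]{CX}.

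\begin{thmA}
Suppose that $h\circ f_1=f_2\circ h$, where $h$ is a birational transformation of $\bbP^2$, the $f_i$ are dominant endomorphisms of $\bbP^2$, and $f_1$ has degree $d\geq 2$. Then $f_1$ and $f_2$ are linearly conjugate.

If $h$ is not an automorphism of $\bbP^2$, then $f_1$ is linearly conjugate to one of the following maps:
\begin{enumerate}
\item $g_d=[x^d:y^d:z^d]$, followed by a permutation of the coordinates;
\item $[x^d: y^d+\sum_{j=2}^d a_jy^{d-j}z^j : z^d]$, with $a_2,\dots,a_d\in\bfk$.
\end{enumerate}
\end{thmA}

Sections~2 to~6 give a proof that relies on textbook facts only. As in~\cite{CX}, one first shows that a non-linear $h$ contracts one, two or three lines. The hard case is that of one line, where $h$ is a polynomial automorphism of $\bbA^2$. Cantat and Xie settle it with the results of Favre and Jonsson~\cite{FJ} on the dynamics of polynomial maps on the valuative tree at infinity. We replace this theory by one inequality: $h$ maps the affine critical curve of $f_1$ onto that of $f_2$, both curves have degree $2d-2$, and a count of poles shows that a non-affine $h$ would increase this degree. Section~7, which is not part of the proof, shows that the first assertion of Theorem~A fails on $\bbP^3$.

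\begin{eg}[see~\cite{CX}]
Both exceptions occur. In the chart $z=1$, the involution $(1/x,1/y)$ commutes with the maps of type~(1), and the involution $(1/x,y)$ commutes with those of type~(2).
\end{eg}

For a general endomorphism of $\bbP^n$, Y.~Zhang~\cite{Zh} has shown by a monodromy argument that every birational conjugacy to another endomorphism is linear. His hypotheses exclude the totally invariant curves studied here.

\heading{Credits}
The division into three cases comes from~\cite[\S\S2--3]{CX}. The removal of the term $y^{d-1}$ and the comparison of coefficients in Section~5, and the use of units in Section~6, are also taken from that paper. Apart from the count in Section~4, the main changes are these: we compare the complements of the contracted curves without resolving $h$; we normalize $h$ in Section~5 so that a single computation replaces the subcases of~\cite[\S5]{CX}; and in Section~6 a trace replaces the study of conjugacies in $\GL_2(\Z)$.

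\heading{2. Totally invariant curves}
The next lemma is due to Forn\ae ss and Sibony~\cite[\S4]{FS}, and to Cerveau and Lins Neto~\cite{CL} for the conic. See also~\cite{Gu}, and~\cite{LM,MY} for the linearity of totally invariant subvarieties in all dimensions. The lemma is quoted in~\cite{CX}. To keep this note self-contained we include a proof, made of standard arguments for which no novelty is claimed.

\begin{lem}\label{lem:lines}
Let $f$ be an endomorphism of $\bbP^2$ of degree $d\geq 2$, and let $E$ be a non-empty reduced curve with $f^{-1}(E)=E$. Then $\Gamma\mapsto f^{-1}(\Gamma)$ is a permutation of the irreducible components of $E$, and $E$ consists of one line, two lines, or three non-concurrent lines.
\end{lem}

\begin{proof}
By the Lefschetz principle, we may take $\bfk=\C$. Since $f$ is finite and $f(E)=E$, it permutes the components of $E$. The first assertion follows, because the preimage of a curve has no isolated point. Passing to an iterate and comparing degrees, we may assume that $f^*\Gamma=d\,\Gamma$ for every component~$\Gamma$. The ramification divisor of $f$ has degree $3(d-1)$ and contains $(d-1)E$. So $\deg E\leq 3$, and in case of equality $f$ is unramified outside $E$.

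Suppose that some component is a smooth conic $\{q=0\}$. Write $f=[F_0:F_1:F_2]$, scaled so that $q(F_0,F_1,F_2)=q^d$. Then $[F_0:F_1:F_2:w^d]$ induces a finite endomorphism $g$, with $d^2$ sheets, of the smooth quadric $\{w^2=q(x,y,z)\}\subset\bbP^3$. Identify this quadric with $\bbP^1\times\bbP^1$ in such a way that $\{w=0\}$ is the diagonal. The pull-back by $g$ of a fibre of either projection has self-intersection zero, so it is a union of fibres of one projection. Hence $g(s,t)$ is $(u(s),v(t))$ or $(v(t),u(s))$, for some rational functions $u$ and $v$. The diagonal is its own preimage, so $u(s)=v(t)$ if and only if $s=t$. Thus $u=v$ is injective, and so is $g$, a contradiction.

Only the case $\deg E=3$ remains. Then $f$ is an unramified self-covering of $\bbP^2\setminus E$ with $d^2>1$ sheets, so this open set has Euler characteristic zero, and $\chi(E)=\chi(\bbP^2)=3$. An irreducible curve has $\chi\leq 2$, and three concurrent lines have $\chi=4$. Therefore $E$ is a triangle.
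\end{proof}

\heading{3. The contracted curves}
Let $f_1$, $f_2$ and $h$ be as in Theorem~A. We assume that $h$ is not an automorphism, since otherwise there is nothing to prove. Let $E_1$ be the union of the finitely many curves contracted by $h$, let $E_2$ be the union of those contracted by $h^{-1}$, and set $U_i=\bbP^2\setminus E_i$.

A birational morphism $\bbP^2\to\bbP^2$ has degree one, so both $h$ and $h^{-1}$ have an indeterminacy point. By Zariski's main theorem~\cite[V.5.2]{Ha}, an indeterminacy point of one of these maps is the image of a curve contracted by the other. Hence each $E_i$ is non-empty, and each $U_i$ is affine.

\begin{lem}\label{lem:exc}
We have $f_i^{-1}(E_i)=E_i$ for $i=1,2$, and $h$ restricts to an isomorphism $U_1\to U_2$.
\end{lem}

\begin{proof}
For an irreducible curve $\Gamma$, denote by $h(\Gamma)$ the closure of the image of its generic point. We have $h(f_1(\Gamma))=f_2(h(\Gamma))$, and the $f_i$ are finite. So $h$ contracts the curve $f_1(\Gamma)$ if and only if it contracts $\Gamma$. This gives $f_1^{-1}(E_1)=E_1$, and symmetrically $f_2^{-1}(E_2)=E_2$.

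If $\Gamma\not\subset E_1$, then $h(\Gamma)$ is a curve that $h^{-1}$ maps back to $\Gamma$, so $h(\Gamma)\not\subset E_2$. Thus, for $\varphi\in\cO(U_2)$, the rational function $\varphi\circ h$ has no pole along any curve of $U_1$, and is regular on $U_1$. By symmetry, $h^*\colon\cO(U_2)\to\cO(U_1)$ is an isomorphism. This suffices, because the $U_i$ are affine.
\end{proof}

Lemma~\ref{lem:lines} now applies to $E_1$ and $E_2$. The group $\cO(U_i)^\times/\bfk^\times$ is the group of divisors of degree zero supported on $E_i$; comparing ranks, we see that $E_1$ and $E_2$ contain the same number of lines. We may change linear coordinates in the source and in the target of $h$ independently, since this replaces each $f_i$ by a linear conjugate. So we may assume that $E_1=E_2$ is one of the curves
\[
\{z=0\},\qquad \{xz=0\},\qquad \{xyz=0\}.
\]
In the chart $z=1$, the map $h$ is then an automorphism of $\bbA^2$, of $\Gm\times\bbA^1$, or of $\Gm^2$, where $\Gm=\bbA^1\setminus\{0\}$.

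\heading{4. Conjugacies on $\bbA^2$}
The following proposition rules out the first case.

\begin{pro}\label{pro:affine}
Let $f_1$ and $f_2$ be polynomial maps of $\bbA^2$ whose extensions to $\bbP^2$ are endomorphisms of degree $d\geq 2$. Every polynomial automorphism $h$ with $h\circ f_1=f_2\circ h$ is affine.
\end{pro}

We first recall how to read the degree of a curve on the line at infinity $L=\{z=0\}$. Let $J\in\bfk[x,y]$ be non-constant, and let $J^+$ be its homogeneous part of highest degree. A {\bf branch} of $J$ is a point above $L$ in the smooth projective model of an irreducible component of $\{J=0\}$; we list it as many times as this component occurs in $J$. The {\bf weight} $w(b)\geq 1$ of a branch $b$ is the larger of the pole orders of $x$ and $y$ at $b$. This is the intersection multiplicity of $b$ with $L$. So the weights of the branches centred at a point $p\in L$ add up to the multiplicity of $p$ as a root of $J^+$, and
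\begin{equation}\label{eq:degree}
\sum_b w(b)=\deg J.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:affine}]
Let $J_i\in\bfk[x,y]$ be the Jacobian determinant of $f_i$. The parts of degree $d$ of the two coordinates of $f_i$ define the self-map $f_i|_L$ of $L$, which has degree $d$. Their Jacobian determinant is a non-zero form of degree $2d-2$, whose divisor is the ramification divisor of $f_i|_L$. This form is therefore $J_i^+$. Since a ramification index is at most $d$, we obtain:
\begin{equation}\label{eq:roots}
\deg J_i=2d-2,\ \text{ and each root of $J_i^+$ has multiplicity at most } d-1.
\end{equation}

The Jacobian determinant of $h=(P,Q)$ is a non-zero constant, so the chain rule gives $J_1=J_2\circ h$. Hence $h$ induces a bijection $b\mapsto h(b)$ from the branches of $J_1$ to those of $J_2$, and $w(h(b))$ is the larger of the pole orders of $P$ and $Q$ at $b$.

Suppose that one coordinate of $h$, say $P$, has degree $e\geq 2$. The curve $\{P=0\}$ is isomorphic to $\bbA^1$, so it has a single point $p$ at infinity; that is, $p$ is the only root of $P^+$. Let $\mu\geq 0$ be the multiplicity of $p$ as a root of $J_1^+$. The branches of $J_1$ that are not centred at $p$ have total weight $2d-2-\mu$. At such a branch $b$, the function $P$ has a pole of order $e\,w(b)$, because $P^+$ does not vanish at the centre; so $w(h(b))\geq 2w(b)$. If $\mu\geq 1$, there is also a branch centred at $p$, and its image has weight at least $1$. Applying~\eqref{eq:degree} to $J_2$, we get
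\begin{equation}\label{eq:count}
2d-2=\sum_b w(h(b))\ \geq\ 2(2d-2-\mu)+\min(\mu,1).
\end{equation}
By~\eqref{eq:roots}, $\mu\leq d-1$. The right-hand side of~\eqref{eq:count} is $4d-4$ if $\mu=0$, and is at least $2d-1$ if $1\leq\mu\leq d-1$. Both numbers exceed $2d-2$, a contradiction.
\end{proof}

\begin{rem}
In this section the characteristic is used only for~\eqref{eq:roots}. That property fails for the counterexample in positive characteristic of~\cite[\S8]{CX}, where $f_i|_L$ is inseparable.
\end{rem}

\heading{5. Conjugacies on $\Gm\times\bbA^1$}
Assume that $E_1=E_2=\{xz=0\}$. Each $f_i$ preserves or exchanges the two lines, so it equals $[\alpha_ix^d:P_i:z^d]$ or $[\alpha_iz^d:P_i:x^d]$, with $\alpha_i\in\bfk^\times$. The form $P_i$ has degree $d$ and contains the monomial $y^d$, because $f_i$ is defined at $[0:1:0]$. An automorphism of the algebra $\bfk[x^{\pm1}][y]$ preserves its units, hence the subalgebra $\bfk[x^{\pm1}]$, and sends $y$ to a generator over this subalgebra. Thus
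\[
h(x,y)=(Ax^{\pm 1},\,Bx^my+C(x)),\qquad A,B\in\bfk^\times,\ m\in\Z,\ C\in\bfk[x^{\pm1}].
\]

We make the following linear changes of coordinates, each of which preserves what the previous ones achieved. In the target, exchange $x$ and $z$ if necessary, so that the first coordinate of $h$ is a multiple of $x$. In both planes, add a linear form in $x$ and $z$ to $y$, so that $P_1$ and $P_2$ have no term in $y^{d-1}$. In the source, rescale $x$ and $y$ so that $\alpha_1=1$ and $P_1$ is monic in $y$; this is possible since $d\geq 2$. In the target, rescale $x$ and $y$ so that $A=B=1$.

Now $h$ preserves $x$, so $f_1$ and $f_2$ have the same first coordinate $x^{\epsilon d}$, with $\epsilon=\pm1$. Setting $u=1$ if $\epsilon=1$ and $u=x^{-d}$ if $\epsilon=-1$, we have
\[
f_1=\Bigl(x^{\epsilon d},\ u\sum_{j=0}^d a_j(x)y^{d-j}\Bigr),\qquad
f_2=\Bigl(x^{\epsilon d},\ u\sum_{j=0}^d b_j(x)y^{d-j}\Bigr),
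\]
where $a_j$ and $b_j$ are polynomials of degree at most $j$, with $a_0=1$, $b_0\neq 0$ and $a_1=b_1=0$. The second coordinate of $h\circ f_1=f_2\circ h$ reads
\begin{equation}\label{eq:second}
x^{\epsilon dm}\,u\sum_{j=0}^d a_j\,y^{d-j}+C(x^{\epsilon d})
=u\sum_{j=0}^d b_j\,\bigl(x^my+C(x)\bigr)^{d-j}.
\end{equation}
The coefficient of $y^{d-1}$ gives $0=d\,u\,b_0\,x^{m(d-1)}C$. So $C=0$, and then $m\neq 0$ because $h$ is not the identity. The coefficient of $y^d$ gives $x^{\epsilon dm}=b_0x^{dm}$, so $\epsilon=1$ and $b_0=1$. Equation~\eqref{eq:second} becomes
\[
b_j=x^{mj}a_j\qquad (2\leq j\leq d).
\]
Exchanging $f_1$ and $f_2$ if necessary, we may assume that $m\geq 1$. If $a_j\neq 0$, the bound $\deg b_j\leq j$ forces $m=1$ and $a_j\in\bfk$. So in all cases $a_j$ is constant and $b_j=a_jx^j$, that is,
\[
f_1=\Bigl[x^d:y^d+\sum_{j=2}^d a_jy^{d-j}z^j:z^d\Bigr],\quad
f_2=\Bigl[x^d:y^d+\sum_{j=2}^d a_jy^{d-j}x^j:z^d\Bigr].
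\]
The linear involution $[z:y:x]$ conjugates these two maps, and the first is of type~(2). Both assertions of Theorem~A follow in this case.

\heading{6. Conjugacies on $\Gm^2$}
Assume that $E_1=E_2=\{xyz=0\}$, and rename the coordinates $x_0,x_1,x_2$. By Lemma~\ref{lem:lines}, each $f_i$ has the form
\[
[c_0x_{\sigma(0)}^d:c_1x_{\sigma(1)}^d:c_2x_{\sigma(2)}^d]
\]
for a permutation $\sigma=\sigma_i$ and non-zero constants $c_j$. Conjugation by the diagonal map $(x_j)\mapsto(t_jx_j)$ multiplies $c_j$ by $t_{\sigma(j)}^d/t_j$. The homomorphism $(t_j)\mapsto(t_{\sigma(j)}^d/t_j)$ from $\Gm^3$ to itself has finite kernel, since $\sigma^6=1$ gives $t_j^{d^6}=t_j$ on this kernel. It is therefore onto, and we may assume that all $c_j$ are equal to $1$, for $f_1$ and for $f_2$. Both maps are then of type~(1).

Let $n_i$ be the number of fixed points of $\sigma_i$. On the divisors supported on the triangle, $f_i^*$ acts as $d$ times a permutation matrix, with trace $dn_i$, and it multiplies degrees by $d$. So its trace on the subgroup $\cO(\Gm^2)^\times/\bfk^\times$ of divisors of degree zero is $d(n_i-1)$. On this subgroup $h^*$ conjugates $f_2^*$ to $f_1^*$, hence $n_1=n_2$. Two permutations of three letters with the same number of fixed points are conjugate, and permutations of the coordinates commute with $g_d$. Therefore one of them conjugates $f_1$ to $f_2$, and Theorem~A is proved. \qed

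\heading{7. An example in dimension $3$}
Consider the endomorphisms
\[
f_1=[x^3:y^3:z^3:w^3+xz^2],\qquad f_2=[x^3:y^3:z^3:w^3+xyz]
\]
of $\bbP^3$. In the chart $z=1$, the birational map $h(x,y,w)=(x/y,y,w)$ satisfies
\[
h\circ f_1=(x^3/y^3,\ y^3,\ w^3+x)=f_2\circ h.
\]
Both endomorphisms have critical set $\{xyzw=0\}$, so a linear conjugacy between them could only permute and rescale the coordinates. Such a change preserves the number of variables in each monomial. Since $f_2$ contains a monomial in three variables and $f_1$ does not, these two maps are birationally conjugate but not linearly conjugate.

\end{document}
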